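\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\Proofof}[1]{\noindent{\bf Proof of #1.}\ \ }
\newcommand{\bbox}{\hfill\rule{4pt}{8pt}\bigbreak}
\newcommand{\step}[2]{\par\medskip\noindent(#1) {\em #2}\par\medskip\noindent}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}

\title{Counting graphs with an excluded subdivision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chudnovsky, Loebl and Seymour proved that if $H$ has maximum degree $d$, then there are only exponentially many
unlabelled $d$-connected $n$-vertex graphs of bounded degree with no subdivision of $H$. We remove the degree bound
and allow any connectivity. For every $H$ and $k$, the number of unlabelled $k$-connected $n$-vertex graphs with no
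subdivision of $H$ is at most $c^nn^{(r-2)n/2}$, where $r\ge 2$ is an explicit integer depending on $H,k$; and when
$r\ge 3$ this is best possible apart from the value of $c$. In particular, only exponentially many $d$-connected
graphs have no subdivision of $K_{d+1}$. If $k\ge d$ and the maximum degree is at most $\Delta$, the bound improves
to $c^n\Delta^{(r-2)n/2}$, with $c$ independent of $\Delta$.
\end{abstract}

\section{Introduction}

Graphs are finite and simple, and are counted up to isomorphism unless we say otherwise. A {\em subdivision} of $H$
is obtained by replacing the edges of $H$ by internally disjoint paths; the original vertices are its {\em branch
vertices}. A family of graphs is {\em small} if, for some $c$, it has at most $c^n$ members with $n$ vertices for
all $n\ge1$.

Excluding a minor always gives a small family~\cite{amini,dn,nstw}. Excluding a subdivision need not, because the
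cubic graphs do not form a small family. Chudnovsky, Loebl and Seymour~\cite{cls} found hypotheses under which it
does:

\begin{thm}\label{old}
Let $H$ have maximum degree at most $d$, and let $\Delta\ge 0$. The $d$-connected graphs with maximum degree at most
$\Delta$ that contain no subdivision of $H$ form a small family.
\end{thm}

They proved this by showing that these graphs have no $K_t$ minor, for some $t$ depending on $H,d,\Delta$. They also
gave examples of graphs $H$ for which the degree bound cannot be dropped, or the connectivity cannot be lowered.
That leaves two questions. For which $H$ and $k$ do the $k$-connected graphs with no subdivision of $H$ form a small
family? And when the family is not small, how large is it? We answer both.

It costs nothing to exclude several graphs at once. Throughout, $\cH$ is a nonempty set of non-null graphs, $k\ge0$
is an integer, and $\cF(\cH,k)$ is the family of $k$-connected graphs that contain no subdivision of any member of
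$\cH$. (Every graph is $0$-connected.) Let $\tau_j(H)$ be the least number of vertices whose deletion from $H$
leaves no vertex of degree more than $j$. The {\em index} of $(\cH,k)$ is the least integer $r\ge 2$ such that
$$\mbox{for every integer $j>r$, some $H\in\cH$ satisfies $\tau_j(H)\le \max(k-j,0)$.}$$
Thus if $\cH$ consists of one graph $H$, with maximum degree $d$, the index is the largest $j$ with $3\le j<d$ and
$j+\tau_j(H)>k$, and is $2$ if there is no such $j$. Here is our main result.

\begin{thm}\label{main}
Let $(\cH,k)$ have index $r$, and let $f(n)$ be the number of $n$-vertex members of $\cF(\cH,k)$. There exists
$c\ge1$ such that
$$f(n)\le c^nn^{(r-2)n/2}$$
for all $n\ge1$; and, if $r\ge3$, such that $f(n)\ge c^{-n}n^{(r-2)n/2}$ for all sufficiently large $n$ with
$r(n-\max(k-r,0))$ even.
\end{thm}

A parity condition is needed: if $\cH=\{K_{1,4}\}$ and $k=3$, every graph in the family is cubic. Taking $k=0$, we
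see that if $H$ has maximum degree $d\ge4$, the number of $n$-vertex graphs with no subdivision of $H$ is
$n^{(d-3)n/2}$ up to an exponential factor. The first question is answered by the following.

\begin{thm}\label{small}
The following are equivalent:
\begin{itemize}
\item $\cF(\cH,k)$ is small;
\item for some $t$, no member of $\cF(\cH,k)$ has a $K_t$ minor;
\item $(\cH,k)$ has index two.
\end{itemize}
\end{thm}

So for a single graph $H$ with maximum degree $d\ge4$, the family is small if and only if
$$k\ge \max_{3\le j<d}\,\bigl(j+\tau_j(H)\bigr).$$
This threshold is $5$ for the octahedron, and $\lfloor 3d/2\rfloor$ for $K_{d,d}$ when $d\ge5$. For $K_{d+1}$ it is
$d$, and so in this case the degree bound in \ref{old} is not needed at all:

\begin{thm}\label{clique}
For every $d$ there exists $t$ such that every $d$-connected graph with a $K_t$ minor contains a subdivision of
$K_{d+1}$. The $d$-connected graphs with no subdivision of $K_{d+1}$ form a small family.
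\end{thm}

When $k=4$, the implication from the third statement of \ref{small} to the second is a theorem of Muzi~\cite{muzi}
(quoted as 1.4 in~\cite{cls}). As far as we know it is new for $k\ge5$.

Now let us put the degree bound back. The constant given by the proof of \ref{old} grows at least exponentially with
$\Delta$. In fact a polynomial suffices:

\begin{thm}\label{degree}
Let $(\cH,k)$ have index $r$, where $r<k$. There exists $c$ such that for all $n,\Delta\ge1$, at most
$c^n\Delta^{(r-2)n/2}$ members of $\cF(\cH,k)$ have $n$ vertices and maximum degree at most $\Delta$.
\end{thm}

For $d\ge3$, this bounds the number of $n$-vertex graphs in \ref{old} by $(c\Delta^{(d-3)/2})^n$, with $c$
independent of $\Delta$. We show in \ref{chain} that if $d\ge4$ and $H$ is $d$-regular with large path-width, this is
best possible, apart from $c$, for all large $\Delta$ and all $n\ge\Delta$. (The exponent in \ref{degree} is not best
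possible for every individual $H$, and we do not determine the best one in each case. For instance, if $H$ is two
disjoint copies of $K_{1,4}$ and $k=4$, the index is three, but for each $\Delta$ only finitely many graphs qualify.)

Finally, we find the size of complete minor that the proof of \ref{old} needs. For fixed $d$, the value of $t$
in~\cite{cls} has order $(h\Delta)^{d+1}$, where $h=|V(H)|$. The next bound is best possible up to a factor depending
only on $d$, for each $d\ge4$.

\begin{thm}\label{minor}
Let $d\ge2$, and let $H$ have $h\ge1$ vertices and maximum degree at most $d$. If $G$ is $d$-connected, has maximum
degree at most $\Delta$, and has a $K_t$ minor with $t\ge 2d^3(h+\sqrt{h\Delta})$, then $G$ contains a subdivision
of $H$.
\end{thm}

Our starting point is a theorem of Liu and Thomas~\cite{lt}. It implies that if $G$ has no subdivision of $H$, and
has a large complete minor, then after deleting boundedly many vertices, every vertex can be cut off from that minor
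by at most $d-1$ others. In sections~\ref{sec:pockets} and~\ref{sec:find} we show that if $G$ is $k$-connected, $d-1$
can be replaced by the index $r$. In section~\ref{sec:count} we use a tree-decomposition to reduce the counting to
graphs in which the sets cut off have bounded size, and those are counted in section~\ref{sec:thin}. The lower bounds
are in section~\ref{sec:lower}.

\section{Thin graphs}\label{sec:thin}

We need two counting results. The first is due to Amini, Fomin and Saurabh~\cite{amini}; there is a short proof
in~\cite{cls}.

\begin{thm}\label{minorsmall}
For every $t$, the graphs with no $K_t$ minor form a small family.
\end{thm}

For $S\subseteq V(G)$, let $N(S)$ be the set of vertices outside $S$ with a neighbour in $S$, and let
$N[S]=S\cup N(S)$. Say $G$ is {\em $(b,r)$-thin} if every vertex belongs to a set $S$ with $|S|\le b$ and
$|N(S)|\le r$. Such a graph may have far more than $rn/2$ edges, but the extra edges carry little information.

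\begin{thm}\label{thin}
For fixed integers $b\ge1$ and $r\ge2$, there are at most $2^{O(n)}n^{(r-2)n/2}$ $(b,r)$-thin graphs with $n$
vertices.
\end{thm}
\Proof
Let $\alpha=(r-2)/2$ and $g=b+r$. A $(b,r)$-thin graph has maximum degree less than $g$, and its subgraphs are
$(b,r)$-thin. There are at most $2^n$ possibilities for the list of sizes of the components, so it suffices to count
connected graphs. Let $G$ be connected and $(b,r)$-thin, with $n$ vertices. While there is a cycle of length at most
$g$, delete an edge of such a cycle. We obtain a connected spanning subgraph $G_0$ with no cycle of length at most
$g$.

\step{1}{$G_0$ has at most $rn/2$ edges.}
Repeatedly delete vertices of degree at most one from $G_0$, and let $G_1$ be what remains. Each deletion removes at
most $1\le r/2$ edges, so it is enough to show that each $v\in V(G_1)$ has degree at most $r$ in $G_1$. Working in
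$G_1$, choose $S$ containing $v$ with $|S|\le b$ and $|N(S)|\le r$. Then $N[S]$ induces a forest. The component of
this forest containing $v$ has at least $\deg_{G_1}(v)$ leaves, and they all lie in $N(S)$. This proves (1).

\medskip
So $G_0$ is a tree together with $e\le\alpha n+1$ further edges. There are at most $4^n$ trees with $n$ vertices; fix
a numbering of the vertices of each. There are at most $2^{n+e}$ choices for the multiset of smaller ends of the
further edges, and then at most $n^e$ choices for their larger ends. Hence we may assume that $G_0$ belongs to a fixed
list of $2^{O(n)}n^{\alpha n}$ graphs with vertex set $\{1,\ldots,n\}$.

\step{2}{Each graph $G_0$ in the list arises from at most $2^{O(n)}$ graphs $G$.}
Start with $G'=G_0$. As long as some pair of nonadjacent vertices at distance less than $g$ in $G'$ has not been
examined, examine the lexicographically first such pair: record whether it is an edge of $G$, and if so add it to
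$G'$. At the end $G'=G$. For otherwise, among the edges of $G$ missing from $G'$, take the one deleted last in the
construction of $G_0$; the rest of the cycle that caused its deletion is in $G'$, so its pair of ends has been
examined, a contradiction. Every examined pair is at distance less than $g$ in $G$, so the record has at most $g^gn$
bits; and $G_0$ and the record determine the whole process. This proves (2), and so proves \ref{thin}.~\bbox

\section{Three constructions}\label{sec:lower}

Bender and Canfield~\cite{bc} estimated the number of labelled $r$-regular graphs, and Wormald~\cite{wormald} showed
that for $r\ge3$ almost all of them are $r$-connected. Dividing by $m!$ gives:

\begin{thm}\label{regular}
For each $r\ge3$ there exists $c$ such that for all large $m$ with $rm$ even, there are at least
$c^{-m}m^{(r-2)m/2}$ $r$-regular $r$-connected graphs with $m$ vertices.
\end{thm}

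The first construction extends the example in~\cite{cls} of a cubic graph with one vertex added.

\begin{thm}\label{join}
The lower bound in \ref{main} holds.
\end{thm}
\Proof
Let $s=\max(k-r,0)$. Since $r\ge3$, the minimality of $r$ implies that $\tau_r(H)>s$ for all $H\in\cH$. Let $R$ be
$r$-regular and $r$-connected, with $n-s$ vertices, and form $G$ by adding $s$ new vertices, each adjacent to all
other vertices. Then $G$ is $k$-connected, and it determines $R$.

Suppose that $G$ contains a subdivision of some $H\in\cH$. For each new vertex $x$ used by the subdivision, select a
vertex of $H$: the vertex corresponding to $x$ if $x$ is a branch vertex, and otherwise an end of the edge whose path
contains $x$. After deleting the selected vertices from $H$, we have a graph with a subdivision in $R$. Hence
$\tau_r(H)\le s$, a contradiction. So $G\in\cF(\cH,k)$, and the result follows from \ref{regular}. This proves
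\ref{join}.~\bbox

The next result matches \ref{degree}. For instance, it applies with $r=d-1$ when $H$ is $d$-regular with large
path-width and $4\le d\le k$.

\begin{thm}\label{chain}
Let $k>r\ge3$. Let $H$ have maximum degree at most $k$, and have a subgraph $H_0$ with minimum degree more than $r$
and path-width at least $k^2+2k$. There exists $c$ such that for all large integers $\Delta$ and all $n\ge\Delta$, at
least $c^{-n}\Delta^{(r-2)n/2}$ members of $\cF(\{H\},k)$ have $n$ vertices and maximum degree at most $\Delta$.
\end{thm}
\Proof
Let $q=\lceil n/\Delta\rceil$, and write $n=\sum_{i=1}^q(m_i+k)$ where $\Delta/3\le m_i\le\Delta-k$. Take disjoint
graphs $R_1,\ldots,R_q$ of maximum degree at most $r$, where $R_i$ has $m_i$ vertices. For each $i$ add a set $A_i$
of $k$ vertices, each adjacent to all of $V(R_i)$, and for $i<q$ add a perfect matching between $A_i$ and $A_{i+1}$.
The resulting graph $G$ is $k$-connected, with maximum degree at most $\Delta$.

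Suppose that $G$ contains a subdivision $J$ of $H_0$, and identify $V(H_0)$ with the set of branch vertices. Each
branch vertex in $R_i$ is adjacent in $J$ to a vertex of $A_i$, and $J$ has maximum degree at most $k$. So
$V_i=V(R_i)\cup A_i$ contains at most $k^2+k$ branch vertices. Let $X_i$ consist of these, together with the branch
vertices in $V_1\cup\cdots\cup V_{i-1}$ that have an $H_0$-neighbour in $V_i\cup\cdots\cup V_q$. There are at most
$k$ of the latter, since each accounts for a different edge between $A_{i-1}$ and $A_i$. Then $(X_1,\ldots,X_q)$ is a
path-decomposition of $H_0$ of width less than $k^2+2k$, a contradiction.

The vertices in the sets $A_i$ can be recognized by their degrees, so $G$ determines the sequence $R_1,\ldots,R_q$ up
to reversal. Let $\alpha=(r-2)/2$. By \ref{regular} (adding an isolated vertex if $rm_i$ is odd), we obtain at least
$2^{-O(n)}(\Delta/3)^{\alpha(n-kq)}$ graphs. Since $\Delta^q\le\Delta^{2n/\Delta}\le4^n$, this proves
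\ref{chain}.~\bbox

The third result matches \ref{minor}.

\begin{thm}\label{minorlower}
For each $d\ge4$ there exists $\varepsilon>0$ with the following property. For all large $\Delta$ and all large even
$h$, there is a $d$-regular graph $H$ with $h$ vertices, and a $d$-connected graph with maximum degree at most
$\Delta$ that has no subdivision of $H$, and has a $K_t$ minor with $t\ge\varepsilon(h+\sqrt{h\Delta})$.
\end{thm}
\Proof
Let $H$ be a $d$-regular expander~\cite{bollobas}; so its tree-width is $\Omega(h)$. It suffices to give one example
with $t=\Omega(h)$ and one with $t=\Omega(\sqrt{h\Delta})$.

For the first, replace each vertex of the $t\times t$ grid by a clique of size $d$, joining completely the cliques of
adjacent vertices. This graph is $d$-connected, with maximum degree less than $5d$. It has a $K_t$ minor: for each
$i$, contract the set of first vertices of the cliques in row $i$ and second vertices of the cliques in column $i$.
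Its tree-width is less than $d(t+1)$, and so less than that of $H$ for some $t=\Omega(h)$.

For the second, let $q=\lfloor (h-1)/(d^2+d)\rfloor$, $m=\lfloor\Delta/2\rfloor$ and $t=\lfloor\sqrt{qm}\rfloor$.
Take $t$ disjoint paths, each with $t-1$ vertices, and add a matching with an edge between every two of the paths.
Add isolated vertices to make $(q+1)m$ vertices in all, and partition the vertex set into sets $V_0,\ldots,V_q$ of
size $m$. For $1\le i\le q$, add $d$ new vertices adjacent to all of $V_{i-1}\cup V_i$. This graph is $d$-connected,
has maximum degree at most $\Delta$, and has a $K_t$ minor. Without the $dq$ new vertices it has maximum degree at
most three. So in a subdivision of $H$, each branch vertex would be one of the new vertices or adjacent in the
subdivision to one; and then $h\le (d+1)dq<h$, which is impossible. This proves \ref{minorlower}.~\bbox

\section{Pockets}\label{sec:pockets}

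A {\em model} in $G$ is a nonempty set $\cM$ of pairwise disjoint nonempty subsets of $V(G)$, each inducing a
connected subgraph, with an edge between every two of them. Thus $G$ has a $K_t$ minor if and only if it has a model
of size $t$. Given $\cM$, a {\em pocket} is a set $S\subseteq V(G)$ such that $N[S]$ is disjoint from some member of
$\cM$, and its {\em order} is $|N(S)|$. If $Z\subseteq V(G)$, pockets of $G\setminus Z$ and their orders are defined
using neighbourhoods in $G\setminus Z$ and the members of $\cM$ disjoint from $Z$.

\begin{thm}\label{basic}
Let $\cM$ be a model in $G$.
\begin{itemize}
\item Every subset of a pocket is a pocket.
\item If $S$ is a pocket, every member of $\cM$ that meets $N[S]$ also meets $N(S)$.
\item A union of pockets whose orders sum to less than $|\cM|$ is a pocket.
\end{itemize}
\end{thm}
\Proof
The first statement is clear. A member that meets $N[S]$ and not $N(S)$ is included in $S$, and so has no edge to a
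member disjoint from $N[S]$. This gives the second statement, and the third follows. This proves \ref{basic}.~\bbox

A set $U\subseteq V(G)$ is {\em $j$-free} if $|N(S)\setminus U|\ge j|S\cap U|$ for every pocket $S$. Subsets of
$j$-free sets are $j$-free. Liu and Thomas~\cite{lt}, building on~\cite{mw,gm23}, proved a version of the next result
for tangles, with $|Z|\le(hj+1)^{j+1}$. For \ref{minor} we need a much smaller bound. The closures used in the proof
are analogous to the important separators of Marx~\cite{marx}.

\begin{thm}\label{spider}
Let $j\ge2$ and $h\ge1$ be integers, and let $\cM$ be a model in $G$ with $|\cM|\ge2j^3h$. Suppose that there is no
$j$-free set of size $h$. Then there exists $Z\subseteq V(G)$ with $|Z|\le(j^2+1)h$, such that every vertex of
$G\setminus Z$ belongs to a pocket of $G\setminus Z$ of order less than $j$.
\end{thm}
\Proof
Let $U$ be a maximal $j$-free set, and let $m=j|U|$; so $m+j\le jh$. Give each vertex of $U$ {\em capacity} $j$, and
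all other vertices capacity one. For $S\subseteq V(G)$ let $\partial S=(N(S)\cup U)\setminus S$, and let $w(S)$ be
the total capacity of $\partial S$. Thus $w(S)\ge|N(S)|$, and
$$w(S)-m=|N(S)\setminus U|-j|S\cap U|,$$
so $w(S)\ge m$ for every pocket $S$. Since $w(S)$ is the capacity of $N[S]\cup U$ minus that of $S$, the function $w$
is submodular, that is, $w(S\cup S')+w(S\cap S')\le w(S)+w(S')$.

A pocket $S$ is {\em cheap} if $w(S)<m+j$. For a pocket $X$, let $\lambda(X)$ be the minimum of $w(S)$ over all
pockets $S\supseteq X$, and call the pockets attaining it the {\em minimizers} for $X$.

\step{1}{Every subset $X$ of a cheap pocket has a unique maximal minimizer, its ``closure'' $\overline X$. If
$X\subseteq Y$ are subsets of a cheap pocket, then $\overline X\subseteq\overline Y$, with equality if
$\lambda(X)=\lambda(Y)$.}
Let $S$ be a minimizer for $X$, and $S'$ a maximal minimizer for $Y$. Both are cheap, so $S\cup S'$ is a pocket by
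\ref{basic}. Since $w(S\cap S')\ge w(S)$, submodularity gives $w(S\cup S')\le w(S')$, and so $S\subseteq S'$. This
shows uniqueness (taking $X=Y$) and the inclusion. If $\lambda(X)=\lambda(Y)$, then $\overline Y$ is a minimizer for
$X$, and so equals $\overline X$. This proves (1).

\medskip
A {\em linkage} is a list of $m$ paths, each with its first vertex in $U$, such that the number of them containing
any given vertex is at most its capacity. One-vertex paths are allowed, and may be repeated. A linkage {\em ends at}
$S$ if each of its paths has its last vertex in $\partial S$ and its other vertices in $S$.

\step{2}{Let $S\subseteq S'$ be pockets, with $w(S)=\lambda(S)$. The paths of any linkage ending at $S$ can be
prolonged to form a linkage ending at $S'$.}
Let $G'$ be the subgraph induced on $(S'\cup\partial S')\setminus S$; it contains $\partial S$ and $\partial S'$.
Suppose that $Y\subseteq V(G')$ meets every path of $G'$ from $\partial S$ to $\partial S'$. Let $S''$ consist of $S$
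and all vertices reachable from $\partial S\setminus Y$ in $G'\setminus Y$. Then $S\subseteq S''\subseteq S'$ and
$\partial S''\subseteq Y$, so $Y$ has capacity at least $w(S'')\ge w(S)$. By Menger's theorem with vertex capacities,
there are $w(S)$ paths of $G'$ from $\partial S$ to $\partial S'$ that respect the capacities, and we may stop each
at its first vertex in $\partial S'$. The number of them starting at each vertex of $\partial S$ must equal its
capacity, so we can append a different one to each path of the linkage. This proves (2).

\step{3}{There is a linkage none of whose paths lies within a cheap pocket.}
We maintain a pocket $S$ with $w(S)=\lambda(S)$, and a linkage ending at $S$. Initially $S=\emptyset$ and each path
has one vertex. Suppose that $w(S)\le j^3h$, and some path $P$ of the linkage lies within a cheap pocket. Let
$Q=\overline{V(P)}$. By \ref{basic}, $S\cup Q$ is a pocket, and
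$$w(S\cup Q)\le w(S)+w(Q)-w(S\cap Q)\le w(S)+j-1.$$
Replace $S$ by a minimizer for $S\cup Q$, and prolong the linkage using (2). The prolongation $P'$ of $P$ has its
last vertex outside $Q$. So by (1), either $P'$ lies within no cheap pocket, or $\lambda(V(P'))>\lambda(V(P))$. Since
$\lambda$ is monotone, each of the $m$ paths plays the role of $P$ at most $j$ times. Hence there are at most $jm$
steps, and throughout, $w(S)\le m+jm(j-1)\le j^3h$. This proves (3).

\medskip
Fix such a linkage. Let $Z$ consist of $U$ and the following vertices: for each path $P$ of the linkage, and each
nonempty initial segment $X$ of $P$ that lies within a cheap pocket, the first vertex of $P$ not in $\overline X$. By
(1), each path gives rise to at most $j$ different sets $\overline X$; and so $|Z|\le|U|+jm\le(j^2+1)h$.

\step{4}{If $Q$ is a cheap pocket, then $|N(\overline Q)\setminus Z|\le w(Q)-m$.}
Let $P$ be a path of the linkage, and let $x$ be its first vertex not in $\overline Q$. Then
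$x\in\partial\overline Q$, and we claim that $x\in Z$. This is clear if $x$ is the first vertex of $P$. Otherwise let
$X$ be the set of vertices of $P$ before $x$. Since $\overline Q$ is its own closure, (1) gives
$X\subseteq\overline X\subseteq\overline Q$; so $x$ is the first vertex of $P$ not in $\overline X$, and again
$x\in Z$. Thus all $m$ paths meet $Z\cap\partial\overline Q$, and so this set has capacity at least $m$. Since
$w(\overline Q)\le w(Q)$, this proves (4).

\medskip
Let $v\in V(G)\setminus Z$. Since $U\cup\{v\}$ is not $j$-free, there is a pocket $Q$ with
$$|N(Q)\setminus(U\cup\{v\})|<j|Q\cap(U\cup\{v\})|.$$
Since $U$ is $j$-free, either $v\in Q$ and $w(Q)<m+j$, or $v\in N(Q)$ and $w(Q)=m$. In the second case
$N(\overline Q)\subseteq Z$ by (4). So in both cases $v\in\overline Q$ and $|N(\overline Q)\setminus Z|<j$. Some
member of $\cM$ is disjoint from $Z\cup N(\overline Q)$, and hence from $\overline Q$, by \ref{basic}. Therefore
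$\overline Q\setminus Z$ is a pocket of $G\setminus Z$ of order less than $j$. This proves \ref{spider}.~\bbox

For graphs of bounded degree we need one more lemma. Its proof adapts an uncrossing argument used by
Nutov~\cite{nutov}.

\begin{thm}\label{cover}
Let $j\ge1$, and let $G$ be $j$-connected, with maximum degree at most $\Delta$. Let $Z\subseteq V(G)$, and let $\cM$
be a model with $|\cM|\ge|Z|+2j$. If $V(G)\setminus Z$ is a union of pockets of $G\setminus Z$ of order less than
$j$, then it is the union of at most $2j\Delta|Z|$ such pockets.
\end{thm}
\Proof
Neighbourhoods and pockets are taken in $G\setminus Z$. For each vertex $v\notin Z$, choose a pocket $C_v$ containing
$v$, of minimum order, and subject to that minimal.

\step{1}{If $u\in C_v$ then $C_u\subseteq C_v$. If $u\notin N[C_v]$ and $v\notin N[C_u]$ then
$C_u\cap C_v=\emptyset$.}
Let $u\in C_v$. By \ref{basic}, $C_u\cup C_v$ is a pocket, so its order is at least that of $C_v$. By submodularity
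of $|N(\cdot)|$, the order of $C_u\cap C_v$ is at most that of $C_u$, and so $C_u\subseteq C_v$.

For the second statement, let $X=C_u\setminus N[C_v]$ and $Y=C_v\setminus N[C_u]$. Both $N(X)$ and $N(Y)$ are subsets
of $N(C_u)\cup N(C_v)$. Moreover $N(X)\subseteq N[C_u]\setminus C_v$ and $N(Y)\subseteq N[C_v]\setminus C_u$, so
$N(X)\cap N(Y)\subseteq N(C_u)\cap N(C_v)$. Hence
$$|N(X)|+|N(Y)|\le|N(C_u)|+|N(C_v)|.$$
Since $v\in Y$, we have $|N(Y)|\ge|N(C_v)|$, and so $|N(X)|\le|N(C_u)|$. Since $u\in X$, it follows that $X=C_u$.
This proves (1).

\medskip
Choose $I$ minimal such that the sets $C_v\;(v\in I)$ have union $V(G)\setminus Z$. By (1), $u\notin C_v$ for all
distinct $u,v\in I$. Suppose that some vertex belongs to $q\ge1$ of these sets. For every two of them, $C_u,C_v$ say,
(1) implies that $u\in N(C_v)$ or $v\in N(C_u)$. Hence $\binom q2\le(j-1)q$, and so $q<2j$. On the other hand, since
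$G$ is $j$-connected, each $C_v$ contains one of the at most $\Delta|Z|$ vertices with a neighbour in $Z$. So
$|I|\le2j\Delta|Z|$. This proves \ref{cover}.~\bbox

\section{Finding a subdivision}\label{sec:find}

A {\em separation} of $G$ is a pair $(X,Y)$ of sets with union $V(G)$, with no edge between $X\setminus Y$ and
$Y\setminus X$; its {\em order} is $|X\cap Y|$. We use theorem 5.4 of Robertson and Seymour~\cite{gm13}:

\begin{thm}\label{rs}
Let $W\subseteq V(G)$, and let $\cM$ be a model in $G$ with $|\cM|\ge 3|W|/2$. Suppose that no separation $(X,Y)$ of
order less than $|W|$ has $W\subseteq X$ and $X$ disjoint from a member of $\cM$. Then for every partition of $W$
into nonempty sets $W_1,\ldots,W_q$, there are pairwise vertex-disjoint connected subgraphs $T_1,\ldots,T_q$ with
$V(T_i)\cap W=W_i$ for each $i$.
\end{thm}

We apply it after duplicating the intended branch vertices, as in~\cite{ew,gm}.

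\begin{thm}\label{link}
Let $j\ge2$, let $\cM$ be a model in $G$, and let $U$ be $j$-free, with $|\cM|\ge2j|U|$. If $R$ has $|U|$ vertices
and maximum degree at most $j$, then $G$ contains a subdivision of $R$ whose set of branch vertices is $U$.
\end{thm}
\Proof
Form $G^+$ from $G\setminus U$ by adding $j$ copies of each $u\in U$, each adjacent to the neighbours of $u$ outside
$U$. Let $W$ be the set of all copies. The members of $\cM$ disjoint from $U$ form a model in $G^+$, of size at least
$(2j-1)|U|\ge3|W|/2$.

Let $(X,Y)$ be a separation of $G^+$ with $W\subseteq X$, and with $X$ disjoint from one of these members. Let $S$ be
the set of vertices of $G$ that belong to $X\setminus Y$ or have a copy there. Then $N[S]\subseteq X\cup U$, so $S$
is a pocket of $G$. The set $X\cap Y$ includes $N(S)\setminus U$, and contains all copies of the vertices in
$U\setminus S$. Hence
$$|X\cap Y|\ge|N(S)\setminus U|+j|U\setminus S|\ge j|U|=|W|,$$
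and so \ref{rs} applies. Identify $V(R)$ with $U$, and partition $W$ into singletons and, for each edge $uv$ of $R$,
a pair consisting of a copy of $u$ and a copy of $v$. By \ref{rs} the pairs can be joined by disjoint paths with no
internal vertices in $W$, and these yield the subdivision. This proves \ref{link}.~\bbox

\Proofof{\ref{minor}}
Let $\cM$ be a model of size $t$, and suppose that $G$ has no subdivision of $H$. By \ref{link} there is no $d$-free
set of size $h$. By \ref{spider} and \ref{cover}, there exists $Z$ with $|Z|\le2d^2h$ such that $V(G)\setminus Z$ is
the union of at most $4d^3h\Delta$ pockets $S$ of $G\setminus Z$, each of order less than $d$. Each edge of
$G\setminus Z$ has both ends in one of the sets $N[S]$; and by \ref{basic}, each $N[S]$ meets fewer than $d$ of the
members of $\cM$ disjoint from $Z$. Therefore
$$\binom{t-|Z|}{2}\le4d^3h\Delta\binom d2,$$
and so $t\le2d^2h+1+2d^{5/2}\sqrt{h\Delta}$, a contradiction. This proves \ref{minor}.~\bbox

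If $v\notin Y\subseteq V(G)$, a {\em $j$-fan} from $v$ to $Y$ is a set of $j$ paths from $v$ to $Y$, pairwise
disjoint except for $v$, each with only its last vertex in $Y$. These last vertices are the {\em ends} of the fan.
The following is due to Perfect~\cite{perfect}.

\begin{thm}\label{fan}
Let $j\le k$, and let $F$ be a $j$-fan from $v$ to $Y$. If there is a $k$-fan from $v$ to $Y$, then there is one
whose ends include those of $F$.
\end{thm}

Now we can prove the structure theorem behind our upper bounds.

\begin{thm}\label{structure}
Let $(\cH,k)$ have index $r$. There exist integers $p,z$ with the following property. If $G\in\cF(\cH,k)$, and $\cM$
is a model in $G$ with $|\cM|\ge p$, then there exists $Z\subseteq V(G)$ with $|Z|\le z$, such that every vertex of
$G\setminus Z$ belongs to a pocket of $G\setminus Z$ of order at most $r$.
\end{thm}
\Proof
For $j=\max(k,r+1),\ldots,r+1$ in turn, we find $p_j,z_j$ satisfying the statement with ``at most $r$'' replaced by
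``less than $j$''. When $j=\max(k,r+1)$, some $H\in\cH$ has maximum degree at most $j$, and the claim follows from
\ref{link} and \ref{spider}, with $h=|V(H)|$.

So let $r<j<k$, and assume that $p_{j+1},z_{j+1}$ exist. There exist $H\in\cH$ and $X\subseteq V(H)$ with
$|X|\le k-j$, such that $H\setminus X$ has maximum degree at most $j$. Let $H'$ be obtained from $H$ by subdividing
once each edge with both ends in $X$. Choose a non-null $j$-regular graph $R$ that has $H'\setminus X$ as a subgraph,
and let $R^+$ be obtained from $R$ by adding $k-j$ vertices, each adjacent to all of $V(R)$. Then $H'$ is a subgraph
of $R^+$, so no member of $\cF(\cH,k)$ contains a subdivision of $R^+$. Define
$$h=2^{z_{j+1}}|V(R)|,\qquad z_j=z_{j+1}+(j^2+1)h,\qquad p_j=\max(p_{j+1},\,z_{j+1}+2j^3h).$$
Let $G\in\cF(\cH,k)$ have a model $\cM$ of size at least $p_j$. Choose $Z$ with $|Z|\le z_{j+1}$ such that every
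vertex of $G'=G\setminus Z$ belongs to a pocket of $G'$ of order at most $j$. By \ref{spider} applied to $G'$, it
suffices to show that $G'$ has no $j$-free set of size $h$.

Suppose that $U$ is such a set. From now on neighbourhoods and pockets are taken in $G'$. For each $v\in U$, choose a
pocket $C_v$ of order at most $j$ containing $v$. By passing to a component, we may assume that $C_v$ induces a
connected subgraph. Let $Y_v=N(C_v)$.

\step{1}{The $2h$ sets $C_v,Y_v\;(v\in U)$ are pairwise disjoint, and each $Y_v$ has size $j$.}
The union $C$ of the sets $C_v$ is a pocket by \ref{basic}, and includes $U$, so $|N(C)|\ge jh$. But $N(C)$ is
included in the union of the sets $Y_v$. Hence these sets have size $j$, and are disjoint from each other and from
$C$. It follows that each $C_v$ is the vertex set of a component of $G'[C]$; and these components are distinct, since
their neighbourhoods are. This proves (1).

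\step{2}{For each $v\in U$, there is a $k$-fan $F_v$ in $G$ from $v$ to $Y_v\cup Z$, with set of ends $Y_v\cup Z_v$
for some $Z_v\subseteq Z$, and with all its other vertices in $C_v$.}
Suppose that a set $Y$, not containing $v$, meets every path of $G'$ from $v$ to $Y_v$. The component of
$G'\setminus Y$ containing $v$ lies within $C_v$, and so its vertex set is a pocket; and since $U$ is $j$-free,
$|Y|\ge j$. By Menger's theorem there is a $j$-fan in $G'$ from $v$ to $Y_v$. Next, $Y_v\cup Z$ separates $v$ in $G$
from a member of $\cM$. Since $G$ is $k$-connected, it follows that $|Y_v\cup Z|\ge k$, and that there is a $k$-fan
from $v$ to $Y_v\cup Z$. Now \ref{fan} gives a $k$-fan with the required ends; and no path from $v$ can leave $C_v$
without meeting $Y_v\cup Z$. This proves (2).

\medskip
From the choice of $h$, there exists $U'\subseteq U$ with $|U'|=|V(R)|$, such that the sets $Z_v\;(v\in U')$ are all
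equal. By \ref{link}, $G'$ contains a subdivision $J$ of $R$ with set of branch vertices $U'$. Let $v\in U'$. By (1),
each of the $j$ paths of $J$ that represent edges at $v$ has an internal vertex in $Y_v$. Since $|Y_v|=j$, each of
them has exactly one vertex in $Y_v$, and the paths representing other edges are disjoint from $Y_v$, and hence from
$C_v$. So the edges of $J$ with an end in $C_v$ form a $j$-fan from $v$ to $Y_v$. Replace this fan by $F_v$, for each
$v\in U'$. By (1) and (2), the result is a subdivision of $R^+$ in $G$, a contradiction. This proves
\ref{structure}.~\bbox

\Proofof{\ref{small}}
The second statement implies the first by \ref{minorsmall}, and the first implies the third by \ref{join}. Now let
the index be two, let $p,z$ be as in \ref{structure}, and suppose that some $G\in\cF(\cH,k)$ has a model of size
$\max(p,z+4)$. Let $Z$ be as in \ref{structure}, and let $M_0,\ldots,M_3$ be members of the model disjoint from $Z$.
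By considering a spanning tree of $G[M_0]$, we find $v\in M_0$ and paths $P_1,P_2,P_3$ of $G[M_0]$ starting at $v$,
pairwise disjoint except for $v$, such that the last vertex of $P_i$ has a neighbour in $M_i$. (These paths may have
length zero.) Let $S$ be a pocket of $G\setminus Z$ of order at most two containing $v$. For some $i\in\{1,2,3\}$,
$N(S)$ is disjoint from $V(P_i)\cup M_i$. But then $M_i\subseteq S$, contrary to \ref{basic}. So the third statement
implies the second. This proves \ref{small}, and hence \ref{clique}.~\bbox

\section{From structure to counting}\label{sec:count}

A {\em rooted tree-decomposition} of $G$ consists of a rooted tree $T$ and sets $B_t\subseteq V(G)$ for $t\in V(T)$,
such that each edge has both ends in some $B_t$, and for each vertex $v$ the nodes $t$ with $v\in B_t$ form a
nonempty subtree. Let $A_t=B_t\cap B_{t'}$ if $t$ has parent $t'$, and $A_t=\emptyset$ if $t$ is the root. Let $D_t$
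be the union of $B_s\setminus A_t$ over all descendants $s$ of $t$, including $t$. Thus $N(D_t)\subseteq A_t$.

We need the following result of Cygan, Komosa, Lokshtanov, Pilipczuk, Pilipczuk, Saurabh and
Wahlstr\"om~\cite[theorem 1.2]{cygan}. Decompositions of a similar kind have been applied to excluded subdivisions by
Erde and Wei{\ss}auer~\cite{ew} and by Liu and Luo~\cite{ll}.

\begin{thm}\label{decomp}
For every integer $a\ge1$, every graph $G$ has a rooted tree-decomposition such that for each node $t$:
\begin{itemize}
\item $|A_t|\le a$, and if $A_t\ne\emptyset$ then $G[D_t]$ is connected and $N(D_t)=A_t$; and
\item for every separation $(X,Y)$ of $G$ of order at most $a$, either $|X\cap B_t|\le a$ or $|Y\cap B_t|\le a$.
\end{itemize}
\end{thm}

If a non-root node $t$ has $B_t=A_t$, we can merge it into its parent without changing $A_s,B_s,D_s$ for any other
node $s$. So we may assume that there is no such node. Since the sets $B_t\setminus A_t$ are pairwise disjoint, $T$
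then has at most $|V(G)|+1$ nodes.

\bigskip
\Proofof{\ref{main} and \ref{degree}}
By \ref{join} only the upper bounds remain, and by \ref{small} we may assume that $r\ge3$. Let $\alpha=(r-2)/2$, let
$p,z$ be as in \ref{structure}, and let $a=z+r$. By increasing $p$ we may assume that $p>3a$. Constants implicit in
the $O$-notation depend only on $\cH$ and $k$. To prove \ref{main} let $L=n$, and to prove \ref{degree} let
$L=z+2(r+1)az\Delta$. In either case we will show that the number of graphs $G$ to be counted is at most
$2^{O(n)}L^{\alpha n}$. We may assume that $n>2a$.

For each such $G$, fix a decomposition as in \ref{decomp}, with at most $n+1$ nodes. Say a node $t$ is {\em rich} if
$G$ has a model of size $p$ all of whose members meet $B_t$.

\step{1}{Let $t$ be rich. There exists $Z\subseteq V(G)$ with $|Z|\le z$, such that every vertex of $G\setminus Z$
belongs to a set $S\subseteq V(G)\setminus Z$ with $|N(S)|\le r$ and $|N[S]\cap B_t|\le a$, where neighbourhoods are
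taken in $G\setminus Z$. Moreover, $|B_t|\le L$.}
Apply \ref{structure} to a model showing that $t$ is rich, obtaining $Z$. Let $S$ be any pocket of $G\setminus Z$ of
order at most $r$. Then $(N[S]\cup Z,\,V(G)\setminus S)$ is a separation of $G$ of order at most $a$. By \ref{basic},
at least $p-a>a$ members of the model are disjoint from $S$, and each meets $B_t$. So $|N[S]\cap B_t|\le a$, by
\ref{decomp}. This gives the first assertion. The second is trivial when $L=n$. In the case of \ref{degree}, $G$ is
$(r+1)$-connected, so by \ref{cover}, $V(G)\setminus Z$ is the union of at most $2(r+1)z\Delta$ such pockets, and
again $|B_t|\le L$. This proves (1).

\medskip
A node $t$ is {\em heavy} if $|D_t|>2a$, and {\em light} otherwise. The heavy nodes form a subtree containing the
root. For each heavy node $t$, let $V_t$ be the union of $B_t$ and the sets $D_s$ for all light children $s$ of $t$.
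Let $n_t=|V_t\setminus A_t|$, and let $q_t$ be the number of heavy children of $t$. The sets $V_t$ form a
tree-decomposition of $G$, with the same sets $A_t$ as before. Summing over the heavy nodes, we have
$$\sum n_t=n\qquad\mbox{and}\qquad\sum(q_t-1)=-1.$$
If $q_t=0$ then $n_t=|D_t|>2a$. Since $\alpha\ge1/2$, it follows that $\alpha n_t+a(q_t-1)\ge0$ for every heavy node
$t$.

The {\em piece} $J_t$ is obtained from $G[V_t]$ by adding a red vertex with neighbour set $A_t$, and, for each heavy
child $s$ of $t$, a blue vertex with neighbour set $A_s$. Isomorphisms of pieces must preserve the colours.

\step{2}{If $t$ is heavy and not rich, then $J_t$ has no $K_{p+1}$ minor.}
Otherwise $J_t$ has a model of size $p$ that avoids the red vertex. Suppose that one of its members is disjoint from
$B_t$. That member is a single blue vertex, or is included in $D_s$ for some light child $s$; so it and its
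neighbours comprise at most $3a$ vertices. This is impossible, since $p>3a$. Thus every member meets $B_t$. Replace
each blue vertex used by the model with the corresponding set $D_s$. By the first statement of \ref{decomp} we obtain
a model in $G$, and so $t$ is rich, a contradiction. This proves (2).

\step{3}{Fix $x,y\ge0$. Over all our graphs $G$, the number of nonisomorphic pieces $J_t$ with $n_t=x$ and $q_t=y$ is
at most $2^{O(x+y+1)}L^{\alpha x+a(y-1)}$.}
We may assume that $\alpha x+a(y-1)\ge0$, since otherwise there are no such pieces. Let $\nu=x+a$; so $|V_t|\le\nu$.
By (2) and \ref{minorsmall}, the nodes that are not rich contribute at most $2^{O(\nu+y)}$ pieces. Now let $t$ be
rich, let $Z$ be as in (1), and let $m=\min(\nu,L)$. Thus $|B_t|\le m$.

Let $F=G[V_t\setminus Z]$ and $B=B_t\setminus Z$, and call the components of $F\setminus B$ {\em flaps}. Each flap
has at most $2a$ vertices, and has at most $a$ neighbours in $F$, all in $B$. Two flaps are {\em equivalent} if they
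have the same set of neighbours in $F$. Let $F_0$ be obtained from $F$ by deleting all but one flap from each
equivalence class.

We claim that $F_0$ is $(b,r)$-thin, where $b=a+2a(r+2^a)$. Let $v\in V(F_0)$, and let $S$ be as in (1), containing
$v$. At most $r$ flaps meet $N(S)$. Any other flap that meets $S$ lies within $S$, and so has all its neighbours in
$N[S]\cap B$; and at most $2^a$ such flaps remain in $F_0$. Hence $S\cap V(F_0)$ has at most $b$ vertices, and it has
at most $r$ neighbours in $F_0$, as claimed.

In particular $F_0$ has maximum degree less than $b+r$, so it contains at most $(b+r)|B|+1$ flaps, and has $O(m)$
vertices. It also has at most $\nu$ vertices. By \ref{thin}, there are at most $2^{O(\nu)}m^{\alpha\nu}$
possibilities for $F_0$. Given $F_0$, we recover $G[V_t]$ and its subset $B_t$, up to isomorphism, by specifying:
\begin{itemize}
\item the set $B$;
\item for each flap in $F_0$, the number of deleted flaps equivalent to it (these numbers sum to at most $\nu$);
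\item each deleted flap, with the edges to its known set of neighbours ($O(1)$ choices for each); and
\item the at most $z$ vertices of $Z\cap V_t$, their neighbours, and which of them belong to $B_t$.
\end{itemize}
This makes $2^{O(\nu)}$ choices. Finally, the neighbour set of each of the $y+1$ coloured vertices is a subset of
$B_t$ of size at most $a$, and there are at most $(2m)^a$ such subsets. So the number of pieces at rich nodes is at
most
$$2^{O(\nu+y)}m^{\alpha\nu+a(y+1)}=2^{O(\nu+y)}\,m^{(\alpha+2)a}\,m^{\alpha x+a(y-1)}.$$
Since $m\le\nu$, the middle factor is $2^{O(\nu)}$; and since $m\le L$, the last is at most $L^{\alpha x+a(y-1)}$.
This proves (3).

\medskip
It remains to put the pieces together. For each isomorphism type of piece, fix a representative with a linear order
on its vertices, and identify each $J_t$ with its representative. This orders the blue vertices of $J_t$, and hence
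the heavy children of $t$. List the heavy nodes in the corresponding depth-first order, starting from the root.

The list of pairs $(n_t,q_t)$ has at most $n+1$ terms, and its entries sum to at most $2n$, so there are $2^{O(n)}$
possibilities for it. Given this list, (3) implies that the number of possibilities for the list of pieces is at most
$$\prod_t2^{O(n_t+q_t+1)}L^{\alpha n_t+a(q_t-1)}=2^{O(n)}L^{\alpha n-a}.$$
The list of pieces determines the ordered tree of heavy nodes, and which blue vertex corresponds to which child. To
recover $G$ we only need to know, for each non-root heavy node $s$, how the neighbours of the red vertex of $J_s$ are
identified with the neighbours of the corresponding blue vertex. There are at most $(a!)^n$ ways to do this. So there
are at most $2^{O(n)}L^{\alpha n}$ graphs $G$. This proves \ref{main} and \ref{degree}.~\bbox

\end{document}
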